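\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\setlist[enumerate]{label=\roman*.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\spp}{\sigma_{\mathfrak p}(\mathcal H_{\mathcal T})}

\title{The Generic Point Spectrum of Periodic Quantum Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the point spectrum of a periodic quantum tree with generic edge lengths, for arbitrary continuous potentials and arbitrary self-adjoint vertex conditions that do not decouple. Outside a set of lengths of Hausdorff codimension at least one, every eigenfunction is a pure exponential on each edge, and the eigenvalues form a finite set that does not depend on the lengths.

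For $\delta$-type conditions this set is empty, and we find the exact codimension of the set of lengths that produce an eigenvalue. It is the least number $s$ of vertices at which the compact graph can be cut so as to leave more than $s$ trees. Breuer and Levi had shown, for zero potential, that this set of lengths is meagre.

The proofs rest on an extension to all vertex conditions of their formula for the atoms of the density of states.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Unlike a periodic Schr\"odinger operator on the line, a periodic operator on a tree may have eigenvalues. For Jacobi matrices these are well understood (see \cite{Aomoto,ABS,BGVM,Spier}). Aomoto \cite{Aomoto} computed the weight of an eigenvalue in the density of states. Banks, Garza-Vargas and Mukherjee characterized the eigenvalues, and bounded from below the codimension of the set of coefficients for which one exists \cite[Theorem 3.5]{BGVM}.

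The continuum theory is due to Breuer and Levi \cite{BL}, who work with $\delta$-type vertex conditions. They prove an analog of Aomoto's formula. Combining it with a theorem of Berkolaiko and Liu \cite{BeL}, they show that if the potential is zero, the compact graph has a cycle, and Dirichlet conditions occur only at leaves, then the universal cover has no eigenvalues for a residual set of edge lengths \cite[Theorem 1.14]{BL}. In this paper we remove the restrictions on the potential and on the type of the vertex conditions, and we replace Baire category by an exact dimension. We first fix the setting.

Throughout, $G=(V,E)$ is a finite connected graph with at least one cycle, so that $|E|\ge|V|$. Loops and multiple edges are allowed. Given lengths $\ell\in\R_+^E$, we identify the edge $e$ with $[0,\ell_e]$. Its two \textit{ends} are $e^-$, at $0$, and $e^+$, at $\ell_e$. We write $H_v$ for the set of ends at a vertex $v$. For $A\subseteq E$, we write $H(A)$ for the set of ends of edges of $A$, and put $A_v=H(A)\cap H_v$.

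The \textit{boundary data} of a function $f=(f_e)_{e\in E}$ are the vectors
\[
f_{e^-}=\bigl(f_e(0),f_e'(0)\bigr),\qquad f_{e^+}=\bigl(f_e(\ell_e),-f_e'(\ell_e)\bigr).
\]
On $\C^2$ let $\omega(x,y)=x_2\overline{y_1}-x_1\overline{y_2}$, and extend $\omega$ to $(\C^2)^{H_v}$ by summing over the ends. A \textit{self-adjoint vertex condition} at $v$ has the form $(f_h)_{h\in H_v}\in\Lambda_v$, where $\Lambda_v\subseteq(\C^2)^{H_v}$ is a subspace of dimension $\deg v$ on which $\omega$ vanishes \cite{KS,BK}. It is \textit{irreducible} if there is no nonempty $F\subsetneq H_v$ such that the coordinate projection onto $(\C^2)^F$ maps $\Lambda_v$ into itself. We assume throughout that all vertex conditions are irreducible.

\begin{remark}
This assumption is only a normalization. A vertex with a reducible condition can be split into vertices with irreducible ones without changing the operator. The \textit{$\delta$-type condition} asks that $f$ be continuous at $v$ and that its outgoing derivatives sum to $\alpha_vf(v)$, where $\alpha_v=\infty$ stands for $f(v)=0$. It is irreducible exactly when $\alpha_v$ is finite or $v$ is a leaf, which is the hypothesis of \cite[Theorem 1.14]{BL}.
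\end{remark}

Each edge also carries a real \textit{profile} $w_e\in C[0,1]$, and the potential stretches with the edge:
\begin{equation}\label{dilation}
W_e(x)=w_e(x/\ell_e).
\end{equation}
(Other conventions are covered by Theorem \ref{thm:any}.) We denote by $w_*$ the largest value of a profile that is constant, with $w_*=-\infty$ if no profile is constant.

These data define a compact quantum graph $\Gamma$ with the operator $\HH_\Gamma=-d^2/dx^2+W$. Lifting them to the universal cover gives the \textit{periodic quantum tree} $\T$ and the operator $\HH_\T$. This operator is self-adjoint on the functions in $\bigoplus_eH^2(e)$ that satisfy the vertex conditions \cite[Section 1.4]{BK}. We write $\spp$ for its set of eigenvalues, and $\K_\lambda=\ker(\HH_\T-\lambda)$.

In this generality the point spectrum need not be generically empty.

\begin{example}\label{ex:anti}
Let $G=K_5$ and $W=0$. At each vertex require that the values of $f$ sum to zero and that the outgoing derivatives agree. Fix an edge of the $4$-regular tree $\T$, and let $f$ be the constant $(-1/3)^n$ on the edges $n$ steps away from it. Then $f$ is square integrable and satisfies the vertex conditions, so $0\in\spp$ for every $\ell$. Zero modes of this kind are familiar on compact graphs \cite{FKW}.
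\end{example}

We shall see that constants, and more generally real exponentials, are the only obstruction.

\subsection{THE DENSITY OF STATES}

Let $X\subseteq\T$ consist of one lift of each edge, let $\mathcal L_E=\sum_e\ell_e$, and let $P$ be the spectral resolution of $\HH_\T$. The \textit{density of states} is $\mu(\cdot)=\mathcal L_E^{-1}\operatorname{tr}\bigl(1_XP(\cdot)1_X\bigr)$, as in \cite{BL}. We put
\[
N(\lambda)=\mathcal L_E\,\mu(\{\lambda\}).
\]
If $\Pi$ is the deck group, then $L^2(\T)=\ell^2(\Pi)\otimes L^2(X)$, and $N(\lambda)$ is by definition the von Neumann dimension $\dim_\Pi\K_\lambda$. We use the following properties of the dimension of Hilbert $\Pi$-modules \cite[Theorem 1.12]{Luck}. It vanishes only on the zero module, $\dim_\Pi\ell^2(\Pi)^n=n$, and every bounded equivariant map $\mathsf d$ defined on a module $\mathcal U$ satisfies
\begin{equation}\label{ranknullity}
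\dim_\Pi\mathcal U=\dim_\Pi\ker\mathsf d+\dim_\Pi\overline{\operatorname{ran}\mathsf d}.
\end{equation}
In particular, $\lambda$ is an eigenvalue if and only if $N(\lambda)>0$.

\subsection{MAIN RESULTS}

The Q-Aomoto set of \cite{BL} records where the eigenfunctions are supported. For general vertex conditions we also record the directions of their boundary data. Let $\PP=\R/\pi\mathbb Z$, regarded as the real projective line, and let $u(\vartheta)=(\sin\vartheta,\cos\vartheta)$.

\begin{definition}
\begin{enumerate}
\item For $F\subseteq H_v$ and $\theta\in\PP^F$, let $K(F,\theta)$ be the space of $x\in\Lambda_v$ with $x_h\in\C u(\theta_h)$ for $h\in F$ and $x_h=0$ for $h\notin F$. Let $k(F,\theta)$ be its dimension.
\item A \textit{configuration} is a pair $(A,\theta)$ with $A\subseteq E$ and $\theta\in\PP^{H(A)}$. Its \textit{index} is
\[
I(A,\theta)=\sum_{v\in V}k(A_v,\theta)-|A|.
\]
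Restrictions of $\theta$ are denoted by the same letter.
\item A triple $(\lambda,\vartheta^-,\vartheta^+)\in\R\times\PP^2$ is \textit{realized} on $e$ if $-\varphi''+W_e\varphi=\lambda\varphi$ has a nonzero real solution with $\varphi_{e^\pm}\in\R u(\vartheta^\pm)$. A configuration is \textit{realized at $\lambda$} if $(\lambda,\theta_{e^-},\theta_{e^+})$ is realized on $e$ for each $e\in A$.
\end{enumerate}
\end{definition}

The index involves only the vertex conditions, while realization involves only single edges.

\begin{theorem}\label{thm:index}
For every $\ell\in\R_+^E$ and $\lambda\in\R$ the following hold.
\begin{enumerate}
\item Let $E_\lambda$ be the set of edges over which some $f\in\K_\lambda$ does not vanish. There is a unique configuration $(E_\lambda,\theta_\lambda)$ such that $f_{\tilde h}\in\C u(\theta_{\lambda,h})$ for all $f\in\K_\lambda$ and all lifts $\tilde h$ of ends $h\in H(E_\lambda)$. It is realized at $\lambda$.
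\item $N(\lambda)=I(E_\lambda,\theta_\lambda)=\max\{I(A,\theta)\mid(A,\theta)\text{ is realized at }\lambda\}$.
\item On every $n$-cover of $\Gamma$, the multiplicity of $\lambda$ is at least $nN(\lambda)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\delta$-type conditions, the corresponding results are Theorems 1.8 and 1.10 and Corollary 1.13 of \cite{BL}; Lemma \ref{lem:delta} below relates the two indices. The maximum in (ii) is close in spirit to Friedman's maximum excess of a sheaf on a graph \cite{Friedman}. That $N(\lambda)$ is an integer also follows from Linnell's theorem for free groups \cite{Linnell}. We use neither result.
\end{remark}

We can now describe the generic point spectrum. The symbol $\dim$, applied to a set, denotes Hausdorff dimension, with $\dim\emptyset=-\infty$.

\begin{theorem}\label{thm:generic}
Fix the vertex conditions and the profiles, and let $\Sigma_0$ be the set of numbers that belong to $\spp$ for all $\ell$. There is a $\sigma$-compact set $\mathcal N\subseteq\R_+^E$ with $\dim\mathcal N\le|E|-1$, hence meagre and Lebesgue null, such that for $\ell\notin\mathcal N$:
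\begin{enumerate}
\item On each edge of $\T$, every eigenfunction has the form $ae^{cx}$ with $a\in\C$ and $c\in\R$, and $a=0$ unless the profile of the edge is constant.
\item $\spp=\Sigma_0$, and this is a finite subset of $(-\infty,w_*]$.
\item If all vertex conditions are of $\delta$-type, or if no profile is constant, then $\spp=\emptyset$.
\end{enumerate}
\end{theorem}

Next we measure the set of lengths for which eigenvalues do occur.

\begin{definition}
Let $m\ge1$ be an integer. A configuration $(A,\theta)$ is \textit{$m$-critical} if $I(A,\theta)\ge m$ and $I(A',\theta)<m$ for all $A'\subsetneq A$. The set $\Theta_m(A)$ of such $\theta$ is given by rank conditions, so it is semialgebraic. We put
\[
\kappa_m=\min_{A\subseteq E}\bigl(|A|-1-\dim\Theta_m(A)\bigr).
\]
For $S\subseteq V$, let $G_S$ be the graph obtained by replacing each $v\in S$ by $\deg v$ leaves, and let $t(S)$ be the number of components of $G_S$ that are trees.
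\end{definition}

Note that $\kappa_m$ does not depend on the potential.

\begin{theorem}\label{thm:dim}
We have $m\le\kappa_m\le\infty$. If $\kappa_m=\infty$, then $N(\lambda)<m$ for all $\ell$ and $\lambda$. Moreover:
\begin{enumerate}
\item If $\kappa_m<\infty$, then for every nonempty open $U\subseteq\R_+^E$,
\[
\dim\{\ell\in U\mid N(\lambda)\ge m\text{ for some }\lambda>w_*\}=|E|-\kappa_m.
\]
\item For $\delta$-type conditions, (i) also holds without the restriction $\lambda>w_*$, and
\begin{equation}\label{kappa}
\kappa_m=m-1+\min\{|S|\mid S\subseteq V,\ t(S)\ge|S|+m\}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Consider $\delta$-type conditions, with any potential. The lengths with $\spp\ne\emptyset$ form a set of codimension exactly $\kappa_1=\min\{|S|\mid t(S)>|S|\}$.
\begin{enumerate}
\item Unless $G$ is a cycle, this set is dense. Indeed, if $S$ is the set of vertices of degree at least $3$, then $G_S$ consists of at least $3|S|/2$ paths.
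\item For $K_5$, sets of $0,1,2,3$ vertices give $t=0,0,1,4$. So the set has dimension $7$ in $\R_+^{10}$.
\item The codimension can be arbitrarily large. Let $G$ be $3$-regular, and take $|S|+1$ tree components of $G_S$, with $n_i$ inner vertices each. Counting leaves gives $\sum(n_i+2)\le3|S|$. In $G$, these trees span at most $|S|+\sum n_i\le2|S|-2$ vertices and have $|S|+1+2\sum n_i$ edges, so they contain a cycle. Thus $\kappa_1\ge1+\operatorname{girth}(G)/2$.
\end{enumerate}
For other vertex conditions, Example \ref{ex:anti} shows that the restriction $\lambda>w_*$ cannot be dropped. For eigenvalues $\lambda\le w_*$ outside $\Sigma_0$ we then have only the upper bound of Theorem \ref{thm:generic}.
\end{remark}

Finally, we drop the convention \eqref{dilation}. In the next theorem, \textit{small} means either Lebesgue null throughout or meagre throughout. A triple is \textit{persistent} on $e$ if the set of lengths $\ell_e$ for which it is realized on $e$ is not small.

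\begin{theorem}\label{thm:any}
Let the potential on each edge be an arbitrary real, jointly continuous function $W_e(x;\ell_e)$ of $\ell_e>0$ and $x\in[0,\ell_e]$. For all $\ell$ outside a small set, all $\lambda\in\spp$ and all $e\in E_\lambda$, the triple $(\lambda,\theta_{\lambda,e^-},\theta_{\lambda,e^+})$ is persistent on $e$.

Consequently, $\{\ell\mid\spp\ne\emptyset\}$ fails to be small if and only if there are $\lambda\in\R$ and a configuration of positive index all of whose triples at $\lambda$ are persistent.
\end{theorem}

\begin{example}
This can happen even for Kirchhoff conditions ($\alpha_v=0$). Let $\varphi$ be smooth, positive on $(0,\infty)$, equal to $x$ near $0$ and constant on $[1,\infty)$. Orient the edges of $K_{2,3}$ away from the vertices of degree $3$, and give each edge the restriction of $W=\varphi''/\varphi$ to $[0,\ell_e]$. The configuration on $E$ with $\theta_{e^-}=0$ and $\theta_{e^+}=\pi/2$ has index $2\cdot2+3\cdot1-6=1$. Hence $0\in\spp$ whenever all lengths are at least $1$.
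\end{example}

Section 2 contains the local results, on a single vertex or edge, and the dimension bounds for critical configurations. The four theorems are proved in Section 3.

\section{AUXILIARY RESULTS}

Our strategy is to treat $\lambda$ and the angles $\theta$ as the free variables, and the lengths as the unknowns. Positive index imposes conditions on the angles at the vertices, and we count these conditions. Dimension counts were used to prove genericity in \cite{BGVM} and, for compact metric graphs, by Alon \cite{Alon}.

\begin{notation}
A semianalytic subset $Y$ of a real analytic manifold is a countable union of connected analytic submanifolds \cite[Section 2]{BM}, which we call its \textit{pieces}. So $Y$ is $\sigma$-compact, and $\dim Y$ is the largest dimension of a piece. If $p$ is an analytic map whose fibres in $Y$ have dimension at most $d$, then
\begin{equation}\label{fibres}
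\dim p(Y)\le\dim Y\le\dim p(Y)+d.
\end{equation}
The second inequality is the constant rank theorem, applied where the rank of $p$ on a piece is maximal.

We call $\theta\in\PP^F$ \textit{full} if for each $h\in F$ some $x\in K(F,\theta)$ has $x_h\ne0$. We denote by $Z(F,r)$ the semialgebraic set of full $\theta$ with $k(F,\theta)=r$.
\end{notation}

\begin{lemma}\label{lem:vertex}
Let $F=F'\sqcup F''\subseteq H_v$.
\begin{enumerate}
\item For $\beta\in\PP^{F'}$, the set of $\theta\in Z(F,r)$ that extend $\beta$ has dimension at most $|F''|-r+k(F',\beta)$. In particular, $\dim Z(F,r)\le|F|-r$.
\item If $F\neq\emptyset$ and $(F,r)\ne(H_v,1)$, then $\dim Z(F,r)\le|F|-r-1$.
\item If $\beta\in\PP^{F'}$ and $\theta\in\PP^F$ differ at every end in $F'$, then
\[
k(F',\beta)+k(F,\theta)-k(F'',\theta)\le|F'|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Lift the angles locally to $\R$, and write $x_h=c_h(x)u(\theta_h)$ for $x\in K(F,\theta)$. Since $\omega$ vanishes on $\Lambda_v$, any $x\in K(F,\theta)$ and $y\in K(F,\theta')$ satisfy
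\begin{equation}\label{twopoint}
\sum_hc_h(x)\overline{c_h(y)}\,\sin(\theta_h'-\theta_h)=0.
\end{equation}
Let $M$ be a submanifold contained in $Z(F,r)$. The spaces $K(F,\theta)$ have constant dimension on $M$, so they form a smooth vector bundle. Letting $y$ be a local section and differentiating \eqref{twopoint} at $\theta'=\theta$, we see that every tangent vector $\dot\theta$ of $M$ at $\theta$ satisfies
\begin{equation}\label{tangent}
\sum_hc_h(x)\overline{c_h(y)}\,\dot\theta_h=0,\qquad x,y\in K(F,\theta).
\end{equation}

(i) Suppose that $\theta=\beta$ on $F'$ throughout $M$, so that $\dot\theta\in\R^{F''}$. The projection of $K(F,\theta)$ to the coordinates in $F''$ has dimension $\rho=r-k(F',\beta)$. Gaussian elimination gives $x^1,\dots,x^\rho\in K(F,\theta)$ and $h_1,\dots,h_\rho\in F''$ with $c_{h_i}(x^j)=\delta_{ij}$. Taking $x=y=x^j$ in \eqref{tangent} gives $\rho$ independent real equations for $\dot\theta$.

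(ii) Fullness gives $r\ge1$. Suppose first that $r=1$, that $F\ne H_v$, and that $\dim M=|F|-1$. Let $\Lambda_F$ be the space of vectors in $\Lambda_v$ that vanish outside $F$. A nonzero local section $x$ has $c_h(x)\ne0$ for all $h\in F$. Its derivative in the direction $\dot\theta$ lies in $\Lambda_F$, and it equals $(c_h(x)\dot\theta_hu'(\theta_h))_{h\in F}$ modulo $\bigoplus_h\C u(\theta_h)$. Hence $x$ and its derivatives along a basis of the tangent space are $|F|$ linearly independent vectors of $\Lambda_F$. The form $\omega$ is nondegenerate on $(\C^2)^F$ and vanishes on $\Lambda_F$, so $\Lambda_F$ is its own $\omega$-orthogonal complement there. The projection of any $y\in\Lambda_v$ to $(\C^2)^F$ is orthogonal to $\Lambda_F$, and therefore lies in $\Lambda_F$. This contradicts irreducibility.

Now let $r\ge2$, and at each point of $M$ choose a basis $x^1,\dots,x^r$ as in (i), with $F'=\emptyset$. Suppose that at some point two of these vectors, $x^i$ and $x^j$, have overlapping supports. Then \eqref{tangent} with $x=x^i$ and $y=x^j$ is a nontrivial equation not involving $\dot\theta_{h_1},\dots,\dot\theta_{h_r}$. Its real or imaginary part is independent of the $r$ equations in (i), so $\dim M\le|F|-r-1$. Otherwise, at each point the supports form a partition $F=F_1\sqcup\dots\sqcup F_r$, and the point lies in $\prod_jZ(F_j,1)$. By the first case, these finitely many products have dimension at most $|F|-2r\le|F|-r-1$.

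(iii) The pairing $\sum_{h\in F'}c_h\overline{c_h'}\sin(\theta_h-\beta_h)$ on $\C^{F'}$ is nondegenerate. By \eqref{twopoint}, it makes $K(F',\beta)$ orthogonal to the projection of $K(F,\theta)$ to the coordinates in $F'$. That projection has dimension $k(F,\theta)-k(F'',\theta)$.
\end{proof}

Summing over the vertices gives the estimate on which all our genericity results depend.

\begin{lemma}\label{lem:critical}
\begin{enumerate}
\item An $m$-critical configuration has index $m$ and is full at every vertex. Moreover, $\dim\Theta_m(A)\le|A|-m-1$.
\item Let $A=B\sqcup D$ with $D\ne\emptyset$, and let $\beta\in\PP^{H(B)}$. The set of $\theta\in\Theta_1(A)$ that extend $\beta$ has dimension at most $|D|-1$. It has dimension at most $|D|-2$ if some $\theta^0\in\Theta_1(A)$ differs from $\beta$ at every end in $H(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Removing one end from $A_v$ lowers $k(A_v,\theta)$ by at most one. So removing an edge lowers the index by at most one, and an $m$-critical configuration has index $m$. If fullness failed at an end, removing that end would not lower $k$, and removing its edge would not lower the index. Therefore
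\begin{equation}\label{products}
\Theta_m(A)\subseteq\bigcup\prod_vZ(A_v,r_v),
\end{equation}
where the union is over $(r_v)$ with $\sum_vr_v=|A|+m$. In each nonempty product, Lemma \ref{lem:vertex}(ii) applies at some vertex. Otherwise connectedness would give $A=E$ and $r_v=1$ for all $v$, so that $m=|V|-|E|\le0$. Hence the product has dimension at most $2|A|-\sum_vr_v-1=|A|-m-1$.

(ii) We may assume that the set is nonempty. By \eqref{products} and Lemma \ref{lem:vertex}(i), its dimension is at most
\[
2|D|-(|A|+1)+\sum_vk(B_v,\beta)=|D|-1+I(B,\beta),
\]
and $I(B,\beta)\le0$ by criticality. For $B=\emptyset$, the second assertion is (i). For $B\ne\emptyset$, summing Lemma \ref{lem:vertex}(iii) over the vertices gives
\[
I(B,\beta)+I(A,\theta^0)-I(D,\theta^0)\le0.
\]
Since $I(A,\theta^0)=1$ and $I(D,\theta^0)\le0$, we get $I(B,\beta)\le-1$.
\end{proof}

We turn to a single edge, with the potential \eqref{dilation}. Call $(\lambda,\vartheta^-,\vartheta^+)$ \textit{exponential} on $e$ if
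\begin{equation}\label{exponential}
w_e\text{ is constant},\qquad\vartheta^+=-\vartheta^-\ne0,\qquad\cot^2\vartheta^-=w_e-\lambda.
\end{equation}
Such a triple is realized for every $\ell_e$, by $e^{cx}$ with $c=\cot\vartheta^-$.

\begin{lemma}\label{lem:edge}
\begin{enumerate}
\item Realization on $e$ is locally an analytic equation in $(\ell_e,\lambda,\vartheta^-,\vartheta^+)$.
\item A triple that is not exponential is realized for only countably many $\ell_e$.
\item For every bounded open interval $J\subseteq\R_+$ there is $\lambda_0$ such that each triple with $\lambda>\lambda_0$ is realized for some $\ell_e\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=w_e-\lambda$. For $z\in\C$ and $s\in[0,1]$, let $\psi(s;z)$ solve
\[
\partial_s\psi=z\begin{pmatrix}0&1\\ b(s)&0\end{pmatrix}\psi,\qquad\psi(0;z)=u(\vartheta^-).
\]
If $\varphi$ is the solution on $e$ with $\varphi_{e^-}=u(\vartheta^-)$, then $\psi(s;\ell_e)=(\varphi(\ell_es),\varphi'(\ell_es))$. So the triple is realized exactly when $\det\bigl(\psi(1;\ell_e),u(-\vartheta^+)\bigr)=0$. This proves (i).

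(ii) The vector $\psi(1;z)$ is entire in $z$ and never zero, and it has exponential type by Gr\"onwall's inequality. If the determinant has uncountably many zeros, then it vanishes for all $z$. Setting $z=0$ gives $\vartheta^+=-\vartheta^-$. Hence $\psi(1;z)=\tau(z)u(\vartheta^-)$, where $\tau$ is a zero-free entire function of exponential type with $\tau(0)=1$. Thus $\tau(z)=e^{cz}$ for some $c$. Comparing first order terms in $z$, we find
\[
\cos\vartheta^-=c\sin\vartheta^-,\qquad\sin\vartheta^-\int_0^1b=c\cos\vartheta^-.
\]
So $\vartheta^-\ne0$, $c=\cot\vartheta^-$ and $\int_0^1b=c^2$.

Fix $z>0$ so small that $\psi_1$ has no zero on $[0,1]$, and let $q=\psi_2/\psi_1$. Then $q'=z(b-q^2)$ and $q(0)=q(1)=c$, so $\int_0^1q^2=c^2$. On the other hand, $\int_0^1q=z^{-1}\log\tau(z)=c$. It follows that $\int_0^1(q-c)^2=0$. Hence $q\equiv c$ and $b\equiv c^2$, which is \eqref{exponential}.

(iii) Write $(\varphi,\varphi')=Ru(\Phi)$ with $R>0$ and $\Phi$ continuous, where $\Phi(0)=\vartheta^-\in[0,\pi)$. The terminal angle $\Phi(\ell_e)$ depends continuously on $\ell_e$. By Sturm comparison it equals $\ell_e\sqrt\lambda+O(1)$, uniformly in $\ell_e\in J$ and $\vartheta^-$. For large $\lambda$ it therefore takes every value modulo $\pi$ on $J$.
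\end{proof}

For $\delta$-type conditions the full configurations can be listed. Call a vertex $v$ \textit{nodal} for $(A,\theta)$ if $\deg v\ge2$, $A_v\ne\emptyset$, and $\theta_h=0$ for all $h\in A_v$.

\begin{lemma}\label{lem:delta}
Assume $\delta$-type conditions. Let $(A,\theta)$ be full at every vertex, and let $S$ be its set of nodal vertices. For $v\in S$ we have $k(A_v,\theta)=|A_v|-1$. Any other vertex with $A_v\ne\emptyset$ has $A_v=H_v$ and $k(A_v,\theta)=1$. It is either a leaf, whose angle is prescribed by the vertex condition, or it satisfies
\begin{equation}\label{cot}
\theta_h\ne0\ \text{ for all }h\in H_v,\qquad\sum_{h\in H_v}\cot\theta_h=\alpha_v.
\end{equation}
Consequently $A$ is the edge set of a union of components of $G_S$, and $I(A,\theta)=\chi-|S|$, where $\chi$ is the Euler characteristic of this union. In particular, at least $I(A,\theta)+|S|$ of these components are trees.
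\end{lemma}

\begin{proof}
At a leaf, $\Lambda_v$ is a line. Let $\deg v\ge2$ and $A_v\neq\emptyset$. The first coordinates of a vector $x\in K(A_v,\theta)$ agree at all ends in $H_v$. If this common value is nonzero for some $x$, then $A_v=H_v$, \eqref{cot} holds, and each vector is determined by its value. If it is zero for all $x$, then fullness forces $\theta_h=0$ on $A_v$, and the only remaining condition is that the derivatives sum to zero. The formula for the index follows, because $v\in S$ contributes $|A_v|$ vertices to the union. Finally, a connected graph has Euler characteristic $1$ if it is a tree, and at most $0$ otherwise.
\end{proof}

The fact that $\T$ is a tree enters through one observation. A \textit{flow} is a complex function $j$ on the ends of $\T$ that sums to zero at each vertex and satisfies $j_{\tilde e^-}+j_{\tilde e^+}=0$ on each edge $\tilde e$.

\begin{lemma}\label{lem:flow}
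An absolutely summable flow on $\T$ is zero.
\end{lemma}

\begin{proof}
Removing $\tilde e$ disconnects $\T$. Sum $j$ over all ends at the vertices on the side of $\tilde e^-$. Grouping the terms by vertices gives $0$, and grouping them by edges gives $j_{\tilde e^-}$.
\end{proof}

\section{PROOF OF THE MAIN THEOREMS}

Fix $\ell$ and $\lambda$ for the moment. On each of the finitely many edges of $\Gamma$, the solutions of the eigenvalue equation form a two-dimensional space. So for edgewise solutions on $\T$, the $L^2$ norm, the $H^2$ norm and the $\ell^2$ norm of the boundary data are equivalent.

Let $(A,\theta)$ be realized at $\lambda$ by solutions $\varphi_e$, $e\in A$. We denote by $\K(A,\theta)$ the module of those $f\in\K_\lambda$ that vanish over $E\setminus A$ and equal a multiple $a_{\tilde e}(f)\varphi_e$ on each lift $\tilde e$ of each $e\in A$. Its \textit{support} is the set of edges of $G$ over which some of its elements do not vanish. By $\Pi$-invariance, if $e$ is in the support, then for every lift $\tilde e$ there is $f$ with $a_{\tilde e}(f)\ne0$.

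\begin{proposition}\label{prop:sections}
If $A'$ is the support of $\K(A,\theta)$, then
\[
\dim_\Pi\K(A,\theta)=I(A',\theta)\ge I(A,\theta).
\]
\end{proposition}

\begin{proof}
Given subspaces $L_v\subseteq K(A_v,\theta)$, let $\mathcal U$ be the $\ell^2$ direct sum of their copies over the vertices of $\T$. Then $\dim_\Pi\mathcal U=\sum_v\dim L_v$. An element $x\in\mathcal U$ assigns to each end $\tilde e^\pm$ over $A$ a multiple $a_{\tilde e^\pm}(x)$ of the boundary data of $\varphi_e$ at $e^\pm$. Define a bounded equivariant map
\[
\mathsf d:\mathcal U\to\ell^2(\text{lifts of }A)\cong\ell^2(\Pi)^{|A|},\qquad(\mathsf dx)(\tilde e)=a_{\tilde e^+}(x)-a_{\tilde e^-}(x).
\]
Its kernel consists of the boundary data of those $f\in\K(A,\theta)$ whose data at each vertex lie in the corresponding $L_v$. Taking $L_v=K(A_v,\theta)$ in \eqref{ranknullity}, we obtain
\begin{equation}\label{lower}
\dim_\Pi\K(A,\theta)\ge I(A,\theta).
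\end{equation}

Now repeat the construction with $A'$ in place of $A$. Let $L_v\subseteq K(A'_v,\theta)$ be the space of boundary data of elements of $\K(A,\theta)$ at a lift of $v$; it does not depend on the lift. Then $\ker\mathsf d\cong\K(A,\theta)$. We claim that $\mathsf d$ has dense range. Let $g$ be orthogonal to the range, and let $f\in\K(A,\theta)$. Put
\[
j_{\tilde e^\pm}=\pm a_{\tilde e}(f)\,\overline{g(\tilde e)}
\]
over $A'$, and $j=0$ elsewhere. The data of $f$ at a single vertex form an element $x\in\mathcal U$, and $\langle\mathsf dx,g\rangle=0$ says that $j$ sums to zero at that vertex. So $j$ is a flow, and it is summable by the Cauchy--Schwarz inequality. By Lemma \ref{lem:flow}, $j=0$. As $f$ is arbitrary and $A'$ is the support, $g=0$.

Now \eqref{ranknullity} gives $\dim_\Pi\K(A,\theta)=\sum_v\dim L_v-|A'|\le I(A',\theta)$. The reverse inequality is \eqref{lower} for $A'$, since $\K(A',\theta)=\K(A,\theta)$.
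\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
For (i) we apply Green's identity to a half-tree, an idea that also underlies \cite[Lemma 2.4]{BL}. For $f,g\in\K_\lambda$, put $j_{\tilde h}=\omega(f_{\tilde h},g_{\tilde h})$. This function is summable. It sums to zero at each vertex because $\omega$ vanishes on $\Lambda_v$, and on each edge because the Wronskian of $f$ and $\overline g$ is constant. Hence $j=0$. Taking $g=f$ shows that $f_{\tilde h}$ is a multiple of a real vector. If $f_{\tilde h}\ne0$, then $j_{\tilde h}=0$ shows that every $g_{\tilde h}$ is a multiple of the same vector. By $\Pi$-invariance, this direction depends only on the image of $\tilde h$ in $G$. This defines $\theta_\lambda$, and the restrictions of eigenfunctions to edges realize it.

By (i), $\K_\lambda=\K(E_\lambda,\theta_\lambda)$, with support $E_\lambda$. So Proposition \ref{prop:sections} gives $N(\lambda)=I(E_\lambda,\theta_\lambda)$. Every realized configuration satisfies $I(A,\theta)\le\dim_\Pi\K(A,\theta)\le N(\lambda)$, which proves (ii).

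For (iii), form the map $\mathsf d$ of $(E_\lambda,\theta_\lambda)$ on the $n$-cover, with $L_v=K((E_\lambda)_v,\theta_\lambda)$. The dimension of its domain exceeds that of its target by $nN(\lambda)$, and its kernel consists of boundary data of eigenfunctions.
\end{proof}

The next lemma reduces everything to critical configurations.

\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item $N(\lambda)\ge m$ if and only if some $m$-critical configuration $(A,\theta)$ is realized at $\lambda$. For any such configuration, $\K(A,\theta)$ has support $A$ and dimension $m$, and $\theta$ is the restriction of $\theta_\lambda$.
\item Every $e\in E_\lambda$ belongs to a set $A\subseteq E_\lambda$ such that $(A,\theta_\lambda)$ is $1$-critical.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The equivalence follows from Theorem \ref{thm:index}(ii) by passing to a minimal subset. The support $A'$ satisfies $I(A',\theta)\ge m$ by Proposition \ref{prop:sections}, so $A'=A$. The other assertions follow from this.

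(ii) For $A\subseteq E_\lambda$, write $\K(A)=\K(A,\theta_\lambda)$ and $n(A)=\dim_\Pi\K(A)$. This is an integer by Proposition \ref{prop:sections}. For $e'\in A$, restriction to the lifts of $e'$ maps $\K(A)$ to $\ell^2(\Pi)$, with kernel $\K(A\setminus e')$. Hence $n(A)-n(A\setminus e')$ equals $1$ if $e'$ is in the support of $\K(A)$, and $0$ otherwise.

Choose $A$ minimal such that $e$ is in the support of $\K(A)$. Then the support is all of $A$. If the support of $\K(A\setminus e)$ contained an edge $e'$, we would have
\[
n(A\setminus\{e,e'\})=n(A)-2<n(A\setminus e').
\]
Then $e$ would be in the support of $\K(A\setminus e')$, contrary to minimality. So $n(A\setminus e)=0$. It follows that $n(A)=1$, and that $n$ vanishes on all proper subsets of $A$. By Proposition \ref{prop:sections}, $(A,\theta_\lambda)$ is $1$-critical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
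Let $A=B\sqcup D$ with $D\ne\emptyset$ and $\Theta_1(A)\ne\emptyset$. Let $Q$ be the semialgebraic set of pairs $(\lambda,\theta)\in\R\times\Theta_1(A)$ whose triples are exponential on all edges of $B$ and on no edge of $D$. We claim that
\begin{equation}\label{dimQ}
\dim Q\le|D|-1.
\end{equation}
Fix $\theta^0\in\Theta_1(A)$. For each $\lambda$, \eqref{exponential} leaves at most $2^{|B|}$ possibilities for the restriction $\beta$ of $\theta$ to $H(B)$. If $\beta$ agrees with $\theta^0$ at an end $h$ of some $e\in B$, then $\lambda=w_e-\cot^2\theta_h^0$. By Lemma \ref{lem:critical}(ii), the fibre of $Q$ over $\lambda$ therefore has dimension at most $|D|-1$ for all $\lambda$, and at most $|D|-2$ for all but finitely many $\lambda$. Together with \eqref{fibres}, this proves \eqref{dimQ}.

Let $Y$ be the set of $(\ell,\lambda,\theta)\in\R_+^E\times Q$ such that $(A,\theta)$ is realized at $\lambda$ for the lengths $\ell$. By Lemma \ref{lem:edge}, $Y$ is semianalytic, and the map that forgets the lengths of the edges in $D$ has countable fibres on $Y$. Hence
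\[
\dim Y\le\dim Q+|E|-|D|\le|E|-1.
\]
Let $\mathcal N$ be the union, over all $B$ and $D$, of the projections of these sets to $\R_+^E$. It is $\sigma$-compact, and $\dim\mathcal N\le|E|-1$.

Let $\ell\notin\mathcal N$. Then every realized $1$-critical configuration is exponential on all its edges, and Lemma \ref{lem:reduce}(ii) gives (i). By Lemma \ref{lem:reduce}(i), such a configuration exists at each eigenvalue $\lambda$. Being exponential, it is realized at $\lambda$ for all lengths, so $\lambda\in\Sigma_0$. Also $\lambda\le w_*$ by \eqref{exponential}. By Theorem \ref{thm:index}(iii), $\Sigma_0$ lies in the spectrum of $\HH_\Gamma$, which is discrete and bounded below \cite{BK}. This proves (ii).

If no profile is constant, there are no exponential triples. For $\delta$-type conditions, Lemma \ref{lem:delta} and $t(\emptyset)=0$ show that a $1$-critical configuration has a nodal vertex. It thus has an angle equal to $0$, which \eqref{exponential} excludes. This proves (iii).
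\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
The bound $\kappa_m\ge m$ is Lemma \ref{lem:critical}(i). If $\kappa_m=\infty$, there are no $m$-critical configurations, so $N(\lambda)<m$ by Lemma \ref{lem:reduce}(i).

(i) We may assume that $U=\prod_eJ_e$ is a bounded open box. For $A$ with $\Theta_m(A)\neq\emptyset$, let $Y_A$ be the semianalytic set of
\[
(\ell,\lambda,\theta)\in U\times(w_*,\infty)\times\Theta_m(A)
\]
such that $(A,\theta)$ is realized at $\lambda$. No triple with $\lambda>w_*$ is exponential. So, by Lemma \ref{lem:edge}, the map that forgets the lengths of the edges in $A$ has countable fibres on $Y_A$, and its image contains $(\lambda_0,\infty)\times\Theta_m(A)\times\prod_{e\notin A}J_e$ for large $\lambda_0$. By \eqref{fibres},
\[
\dim Y_A=1+\dim\Theta_m(A)+|E|-|A|.
\]
The projection of $Y_A$ to $U$ also has countable fibres, because $\spp$ is countable and $(\ell,\lambda)$ determines $\theta$ by Lemma \ref{lem:reduce}(i). So its image has the same dimension. By the same lemma, the set in (i) is the union of these images.

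(ii) We first prove \eqref{kappa}. Let $(A,\theta)$ be $m$-critical with nodal set $S$, and let the angles at the vertices of the form \eqref{cot} vary subject to \eqref{cot}. This changes none of the numbers $k(F,\theta)$, since at such a vertex $k(H_v,\theta)=1$ and $k(F,\theta)=0$ for $F\subsetneq H_v$. So the configuration stays $m$-critical. By Lemma \ref{lem:delta}, we obtain in this way all elements of $\Theta_m(A)$ with nodal set $S$. They form a manifold of dimension
\[
\sum_v\bigl(|A_v|-k(A_v,\theta)\bigr)-|S|=|A|-m-|S|.
\]
Thus $\kappa_m=m-1+\min|S|$, where the minimum is over the nodal sets of $m$-critical configurations. Each such set has $t(S)\ge|S|+m$, again by Lemma \ref{lem:delta}.

Conversely, let $t(S)\ge|S|+m$. We may remove the leaves of $G$ from $S$, as this does not change $G_S$. Let $A$ be the edge set of the tree components of $G_S$. Take the angle $0$ at the vertices of $S$, the prescribed angle at the leaves of $G$, and angles satisfying \eqref{cot} at the other vertices met by $A$. The index is at least $t(S)-|S|\ge m$. So some restriction is $m$-critical, and its nodal set lies in $S$. This proves \eqref{kappa}.

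It remains to prove the upper bound on the dimension for unrestricted $\lambda$. Fix $A$ and $S$. Let $Y$ be the semianalytic set of $(\ell,\lambda,\theta)$ such that $(A,\theta)$ is $m$-critical, has nodal set $S$, and is realized at $\lambda$. If $Y\ne\emptyset$, then $A$ contains at least $|S|+m\ge\kappa_m+1$ tree components of $G_S$. Choose $\kappa_m+1$ of them. Since $G$ is connected and is not a tree, each has a leaf coming from $S$. Take this leaf as the root, and call its edge the root edge.

Now fix $\lambda$ and the lengths of all edges other than the root edges. In each chosen tree, the angles at all leaves are known. On an edge of known length, the angle at one end determines the angle at the other. At an inner vertex, all angles but one determine the last through \eqref{cot}. Working from the leaves towards the root, we determine both angles of the root edge. One of them is $0$, so Lemma \ref{lem:edge}(ii) leaves countably many values for its length. Since $(\ell,\lambda)$ determines $\theta$, \eqref{fibres} gives
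\[
\dim Y\le1+|E|-(\kappa_m+1)=|E|-\kappa_m.\qedhere
\]
\end{proof}

For the rest of the paper the potentials are as in Theorem \ref{thm:any}. Lemma \ref{lem:edge} is no longer available, but the other lemmas, Proposition \ref{prop:sections} and Theorem \ref{thm:index} did not use \eqref{dilation}.

Let $\RR_e(s)\subseteq\R\times\PP^2$ be the set of triples realized on $e$ when $\ell_e=s$. It is locally the zero set of an analytic function, and $\{(s,p)\mid p\in\RR_e(s)\}$ is closed. The persistent triples form a Borel set. For measure this is Tonelli's theorem, and for category it holds because a closed set of lengths is nonmeagre exactly when it contains a rational interval. The sets of lengths considered below are therefore projections of Borel sets, so they are measurable and have the Baire property \cite[Section 21]{Kechris}. By the theorems of Fubini and of Kuratowski and Ulam \cite[Theorem 8.41]{Kechris}, such a set is small if and only if its sections are small for all values of the remaining coordinates outside a small set.

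\begin{lemma}\label{lem:any}
\begin{enumerate}
\item Let $s\ne s'$ and $\vartheta\in\PP$. For all $\lambda$ outside a countable set, $\RR_e(s)\cap\RR_e(s')$ contains at most two triples with first coordinate $\lambda$, and neither has an angle equal to $\vartheta$.
\item Let $e\in A$ and $\theta,\theta'\in\Theta_1(A)$. If $(A,\theta)$ and $(A,\theta')$ are realized at the same $\lambda$, for two length vectors that differ only on $e$, then $\theta=\theta'$.
\item Let $D\subseteq E$, let $M$ be a connected analytic manifold with $\dim M<|D|$, and let $p_e:M\to\R\times\PP^2$, $e\in D$, be analytic maps. Consider the vectors $(\ell_e)_{e\in D}$ for which there is $z\in M$ such that, for every $e\in D$, the triple $p_e(z)$ lies in $\RR_e(\ell_e)$ and is not persistent on $e$. These vectors form a small set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose one end of $e$, and for both lengths take the solution with data $u(\vartheta)$ there. The determinant of their data at the other end is entire in $\lambda$. If it vanished identically, the two Sturm--Liouville problems with the angle $\vartheta$ at the chosen end and the Dirichlet condition at the other would have the same eigenvalues. This is impossible, since their $n$-th eigenvalues are asymptotic to $(\pi n/s)^2$ and $(\pi n/s')^2$. Exclude the zeros of the determinants for both choices of the end. For the remaining $\lambda$, no common triple has an angle $\vartheta$. In particular, the two maps $\vartheta^-\mapsto\vartheta^+$ are distinct projective transformations of $\PP$, so they agree at no more than two points.

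(ii) Let $\K$ and $\K'$ be the modules of the two configurations. They live on the same combinatorial tree, with the same vertex conditions. For $f\in\K$ and $g\in\K'$, the function $j_{\tilde h}=\omega(f_{\tilde h},g_{\tilde h})$ is summable. It sums to zero at every vertex, and on every edge that is not a lift of $e$. On the lifts of $e$,
\[
j_{\tilde e^-}+j_{\tilde e^+}=\gamma\,a_{\tilde e}(f)\overline{a_{\tilde e}(g)},
\]
with $\gamma$ independent of $\tilde e$, $f$ and $g$. Summing over all ends gives $\gamma\sum_{\tilde e}a_{\tilde e}(f)\overline{a_{\tilde e}(g)}=0$.

The map $f\mapsto(a_{\tilde e}(f))_{\tilde e}\in\ell^2(\Pi)$ has kernel $\K(A\setminus e,\theta)$, which is zero by criticality and Proposition \ref{prop:sections}. As $\dim_\Pi\K=1$, its range is dense. Since $e$ is in the support of $\K'$, we conclude that $\gamma=0$. So $j$ is a flow, and $j=0$ for all $f$ and $g$. Both modules have support $A$, so $\theta=\theta'$.

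(iii) We use induction on $|D|$. Pick $e\in D$. If the set of $s$ with $p_e(M)\subseteq\RR_e(s)$ is not small, then every $p_e(z)$ is persistent, and the set in question is empty. Otherwise, for $\ell_e$ outside a small set, $p_e^{-1}(\RR_e(\ell_e))$ is a proper analytic subset of $M$. If $\dim M=0$, and in particular if $|D|=1$, it is empty. In general its countably many pieces have dimension less than $|D|-1$, and the induction hypothesis applies to each of them with $D\setminus e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
Write $p_e=(\lambda,\theta_{e^-},\theta_{e^+})$. Fix $A=B\sqcup D$ with $D\ne\emptyset$ and $\Theta_1(A)\neq\emptyset$. Let $\mathcal N$ be the set of $\ell$ for which there is $(\lambda,\theta)\in\R\times\Theta_1(A)$ such that $p_e\in\RR_e(\ell_e)$ for all $e\in A$, and $p_e$ is persistent exactly for $e\in B$. By Lemma \ref{lem:reduce}(ii), the first assertion follows once we show that each such $\mathcal N$ is small.

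We give each edge of $B$ a second length. Let $\widehat{\mathcal N}$ be the set of $(\ell,\ell')\in\R_+^E\times\R_+^B$ for which there is a pair $(\lambda,\theta)$ as above that also satisfies $p_e\in\RR_e(\ell'_e)$ for $e\in B$. Over each $\ell\in\mathcal N$, the section of $\widehat{\mathcal N}$ contains a product of closed sets that are not small. So it suffices to show that $\widehat{\mathcal N}$ is small. (If $B=\emptyset$, the two sets coincide.)

Fix $\ell'$ and the lengths outside $D$, with $\ell_e\ne\ell_e'$ for all $e\in B$. We show that the corresponding section of $\widehat{\mathcal N}$ in $\R_+^D$ is small. Every relevant pair $(\lambda,\theta)$ lies in the semianalytic set
\[
Q=\{(\lambda,\theta)\in\R\times\Theta_1(A)\mid p_e\in\RR_e(\ell_e)\cap\RR_e(\ell_e')\text{ for all }e\in B\}.
\]
Fix $\theta^0\in\Theta_1(A)$. By Lemma \ref{lem:any}(i), for $\lambda$ outside a countable set $C$, only finitely many restrictions of $\theta$ to $H(B)$ occur in $Q$, and they differ from $\theta^0$ at every end. By Lemma \ref{lem:critical}(ii), the fibre of $Q$ over $\lambda\notin C$ has dimension at most $|D|-2$.

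Let $M$ be a piece of $Q$. If $\lambda$ is not constant on $M$, then near a point where $d\lambda\ne0$, some level set with $\lambda\notin C$ has dimension $\dim M-1$. Hence $\dim M<|D|$, and $M$ contributes a small set by Lemma \ref{lem:any}(iii).

If $\lambda$ is constant on $M$, pick $e\in D$ and fix all lengths except $\ell_e$. By Lemma \ref{lem:any}(ii), at most one $\theta\in\Theta_1(A)$ is realized at $\lambda$ as $\ell_e$ varies. It contributes only if $p_e$ is not persistent, and then only for a small set of $\ell_e$. So $M$ again contributes a small set. As $Q$ has countably many pieces, the first assertion is proved.

If $\{\ell\mid\spp\ne\emptyset\}$ is not small, the first assertion and Theorem \ref{thm:index}(ii) give a configuration of positive index with persistent triples. Conversely, such a configuration is realized at $\lambda$ on a product of closed sets that are not small. This product is not small, and $\lambda$ is an eigenvalue throughout it by Theorem \ref{thm:index}(ii).
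\end{proof}

\end{document}
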